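\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\E{{\bf E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\def\words#1{\quad\hbox{#1}\quad}
\def\wwords#1{\qquad\hbox{#1}\qquad}

\title{Bayesian Filtering of Strongly Coupled Systems\\
without the Curse of Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bayesian filter of a partially observed nonlinear system on
a large lattice, with Gaussian noise in the model and in the measurements.
The interactions may be arbitrarily strong.  We assume that a local nudging
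method synchronizes with the system when the noise is small and bounded.
Below a noise level that does not depend on the size of the lattice, we
prove that the filter forgets its prior and depends on distant data only
through exponentially small terms.  We further prove that its marginal on a
set $J$ can be sampled to accuracy $\eps$ in expected total variation at a
cost polynomial in $|J|/\eps$, uniformly in time and in the size of the
lattice.  The result applies to a clipped discrete-time Lorenz~96 model
observed at two of every three sites.
\end{abstract}

\noindent{\bf Keywords:} Discrete data assimilation, nonlinear filtering,
curse of dimensionality.

\medskip
\noindent{\bf AMS subject classifications:} 60G35, 60K35, 65C05, 93E11.

\section{Introduction}\label{intro}

Bayesian data assimilation seeks the conditional distribution of the
present state of a system given the noisy measurements made so far.  This
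distribution is called the filter.  Particle methods converge to it, but
the number of particles they need typically grows exponentially with the
size of the system, see Snyder, Bengtsson, Bickel and
Anderson~\cite{Snyder2008}.  Rebeschini and van Handel~\cite{RvH2015a}
proved that on a lattice this curse of dimensionality can be avoided by
localization, provided each site depends only weakly on its neighbors.
That hypothesis, even in the relaxed form of~\cite{RvH2014}, makes the
unobserved system forget its initial state everywhere.  It excludes the
strongly coupled chaotic models to which data assimilation is applied.
As far as we know, it has remained open whether the filter of such a model
can be computed, to arbitrary accuracy, at a cost per site independent of
its size.

In this paper we answer that question affirmatively for smooth local models
with small Gaussian noise.  Weak coupling is replaced by the hypothesis
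that some local nudging method synchronizes with the model under bounded
noise.  This is the type of estimate proved by Foias, Mondaini and
Titi~\cite{Foias2016} for time-delay nudging.  Our main result shows that
the filter is then stable and local, and gives an algorithm of polynomial
cost that samples from it.

Our starting point is an idea of Celik and Olson~\cite{Celik2023}.  To pass
from bounded to Gaussian noise, they discard the measurements that
contradict an {\it a priori\/} bound on the solution.  The pathwise theory
then gives a sharp estimate after a run of good measurements and a crude
one otherwise, and the Gaussian tail pays for the crude estimate.  They use
this to bound the error of a single approximating solution.  We apply it to
every trajectory that could explain the data.  It follows that the
posterior is close to a well-conditioned Gaussian except near a sparse set
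of outliers.  Cutting out those outliers splits the problem into small
pieces.

Let us explain why small noise does not make the problem trivial.  The
noise level is held fixed while the lattice grows and the tolerance tends
to zero.  A Gaussian approximation then leaves an error that no further
computation removes.  Moreover, at every time a positive fraction of the
sites carry outliers, and near them the posterior need not be log-concave.
Accurate measurements can even do harm: in an example of Rebeschini and van
Handel~\cite{RvH2015b} they create long-range order in the filter of an
ergodic signal.  Those authors conjecture that observability prevents this,
and prove it without a rate for translation-invariant binary models
observed at every site.

Later guarantees for block particle methods, such as
\cite{Finke2017} and~\cite{Ning2023}, keep the weak-interaction hypothesis.
Other dimension-free results rest on log-concavity, see
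Whiteley~\cite{Whiteley2021} and Tong, Morzfeld and
Marzouk~\cite{Tong2020}.  For chaotic signals, Sanz-Alonso and
Stuart~\cite{Sanz2015} used truncated observers to bound the mean-square
error of the filter, see also~\cite{Law2016}.  De Wiljes and
Tong~\cite{deWiljes2020} bounded the error per component of a fully
observed localized ensemble Kalman--Bucy filter.  These last three works
concern the distance to the true state, and not the computation of the
conditional distribution.

Several of our tools are borrowed.  Lemma~\ref{super} is a version of the
superstability estimate of Ruelle~\cite{Ruelle1976}.  The polynomial
approximation in Proposition~\ref{white} follows Demko, Moss and
Smith~\cite{Demko1984}.  Exchanging clusters between two independent
samples goes back to van den Berg~\cite{vdBerg1993} and
Sheffield~\cite{Sheffield2005}, with auxiliary variables as in Edwards and
Sokal~\cite{Edwards1988}.  Exchanging them one at a time is the
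canonical-path method of Jerrum and Sinclair~\cite{Jerrum1989}.  Our
sampler is related to the resample-move method~\cite{Gilks2001}.  The idea
of adding one site at a time under a weak Poincar\'e inequality is taken
from El Alaoui, Eldan, Gheissari and Piana~\cite{ElAlaoui2023}.  We prove
each of these tools in the form needed.

The paper is arranged in five sections.  Section~\ref{prelim} describes the
model and the removal of outliers, and states our main result as
Theorem~\ref{main}.  Section~\ref{paths} contains the deterministic
estimates.  Section~\ref{filter} proves that the filter is stable and
local.  Section~\ref{simulate} constructs the sampler and closes with some
open questions.  Examples appear in Appendix~\ref{examples}.

\section{Preliminaries}\label{prelim}

Let $V$ be a finite or countable graph in which every ball of radius $j$
has at most $M(1+j)^d$ vertices, where $M\ge1$ and $d$ are integers.  A
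{\it site\/} is a pair $s=(n,v)$ with time $n\ge1$ and $v\in V$.  The
distance between sites is
$$
  \rho\big((n,v),(n',v')\big)=\max\big\{|n-n'|,\dist(v,v')\big\}.
$$
The {\it parents\/} of $(n,v)$ are the pairs $(n-1,v')$ with
$\dist(v,v')\le1$.  Its {\it ancestors\/} are the site itself, its parents,
their parents and so on.  An ancestor at time $i$ lies at distance exactly
$n-i$.  For a configuration $x=(x_s)$ with $x_s\in\R^m$ we write $x_n$ for
the layer at time $n$ and $\|x_n\|=\sup_v|x_{(n,v)}|$.

The signal $X$ and the measurements $Y$ satisfy
\begin{equation}\label{model}
  X_s=\Psi_s(X)+\sigma\xi_s\wwords{and}Y_s=h_s(X_s)+\sigma\eta_s .
\end{equation}
The $\zeta_s=(\xi_s,\eta_s)$ are independent standard normal vectors in
$\R^{2m}$.  The initial state $X_0$ is independent of them and has an
arbitrary law.  The function $\Psi_s$ depends only on the values at the
parents of $s$, and $h_s\colon\R^m\to\R^m$ may vanish wherever and whenever
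nothing is measured.  Both are $C^2$ with first and second derivatives
bounded by $M$.  We also assume the {\it a priori\/} bounds
\begin{equation}\label{apriori}
  |\Psi_s|\le M\wwords{and}|h_s(x)|+1\le M_*\words{for}|x|\le M+1 .
\end{equation}
There is no smallness condition on $M$.  Any fixed ratio between the two
noise levels can be absorbed into $h_s$.

For a finite nonempty $J\subseteq V$ the {\it filter\/} $\pi_{n,J}$ is the
conditional law of $(X_{(n,v)})_{v\in J}$ given all measurements up to time
$n$.  We write $\|\pi-\pi'\|_{TV}=\sup_B|\pi(B)-\pi'(B)|$.

For comparison we recall the main result of~\cite{RvH2015a}.  It concerns a
finite graph with local transition densities $p^v$ and observation
densities $g^v$, and a particle filter with $N$ particles that resamples
separately on the blocks of a partition.

\begin{theorem}[Rebeschini and van Handel]\label{rvh}
There is $\epsilon_0<1$, depending only on the local geometry of the graph
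and the partition, with the following property.  Suppose
$\epsilon\le p^v\le1/\epsilon$ with $\epsilon>\epsilon_0$, and that $g^v$
is bounded above and away from zero.  Then for $J$ contained in a block
$K$, the root-mean-square error of the block particle filter on functions
of the variables in $J$ bounded by one is at most
$$
  \alpha|J|\big(e^{-\beta_1\dist(J,\partial K)}
     +e^{\beta_2K_{\max}}N^{-1/2}\big).
$$
Here $K_{\max}$ is the size of the largest block, and the constants depend
neither on time nor on the size of the graph.
\end{theorem}

In place of the condition $\epsilon>\epsilon_0$ we use the following.

\begin{definition}\label{defnudge}
A {\it synchronizing nudging method\/} is a family of Borel functions
$G_s(u,y)$, depending only on the values of $u$ and $y$ at the parents of
$s$, for which there are constants $M_1\ge M+1$, $C_0\ge1$ and
$\alpha_0,\theta\in(0,1)$ with these properties.
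\begin{itemize}
\item[(a)] If $|x_t|\le M+1$ at the parents of $s$, then
$G_s(x,h(x))=\Psi_s(x)$.
\item[(b)] If $|u_t|\le M_1$ and $|y_t|\le M_*$ at the parents of $s$, then
$|G_s(u,y)|\le M_1$.
\item[(c)] Let $1\le j\le n$, $\alpha\le\alpha_0$, $\|x_j\|\le M+1$ and
$\|u_j\|\le M_1$.  Suppose $|x_s-\Psi_s(x)|\le\alpha$ and $u_s=G_s(u,y)$ at
the times in $(j,n]$, and $|y_s-h_s(x_s)|\le\alpha$ at the times in
$[j,n]$.  Then
\begin{equation}\label{sync}
  \|x_n-u_n\|\le C_0\big(\theta^{n-j}\|x_j-u_j\|+\alpha\big).
\end{equation}
\end{itemize}
\end{definition}

The feedback is delayed, since $u_n$ is computed from the measurements at
time $n-1$.  The familiar form is $G(u,y)=\Psi(u)+\mu(y-h(u))$ with a local
gain $\mu$.  Appendix~\ref{examples} shows that a synchronizing method
exists for {\it every\/} $\Psi$ when the whole state is measured at regular
intervals, and for a partially observed Lorenz~96 model.

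Following~\cite{Celik2023}, we remove outliers by setting
$$
  y_s^o=\begin{cases}y_s&\hbox{for }|y_s|\le M_*\\
        0&\hbox{otherwise.}\end{cases}
$$
The {\it modified nudging solution\/} is defined by
\begin{equation}\label{modified}
  u_1=0\wwords{and}u_s=G_s(u,Y^o)\words{at the times}n\ge2 .
\end{equation}
It costs one evaluation of $G_s$ per site.

A {\it window\/} $(S,a)$ with starting time $k\ge0$ consists of a state
$a\in(\R^m)^V$ and a finite set $S$ of sites later than $k$ that contains
every ancestor later than $k$ of each of its members.  The sites of $S$ at
time $k+1$ form its {\it first layer}.  For a configuration $x$ on $S$ we
put $x_k=a$ and define the residuals and the posterior by
\begin{equation}\label{post}
  r_s(x)=\frac1\sigma\big(x_s-\Psi_s(x),\,Y_s-h_s(x_s)\big),\qquad
  \pi_S^a(dx)\propto\exp\Big(-\frac12\sum_{s\in S}|r_s(x)|^2\Big)dx .
\end{equation}
When $k=0$ this is the law of $X$ on $S$ given $X_0=a$ and the measurements
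in $S$.

Constants $c,C,\ldots$ depend only on $m$, $d$, $M$, $M_*$ and the
constants in Definition~\ref{defnudge}.  In particular they do not depend
on the size of $V$, on the time, on the law of $X_0$ or on~$\sigma$.

\begin{theorem}\label{main}
Suppose \eqref{model} has a synchronizing nudging method.  There are
$\sigma_0\in(0,1/e)$ and $C_*$ such that the following holds for
$0<\sigma\le\sigma_0$.  Let $J\subseteq V$ be finite and nonempty, let
$0<\eps\le1/2$, and let
$$
  n_\eps=\Big\lceil C_*\log\frac{|J|}{\sigma\eps}\Big\rceil,\qquad
  n>2n_\eps,\qquad k=n-n_\eps-1 .
$$
Denote by $\pi^*_{n,J}$ the marginal on $\{n\}\times J$ of
$\pi_{S_*}^{u_k}$, where $u$ is given by \eqref{modified} and
$$
  S_*=\big\{(i,v):k<i\le n,\ \dist(v,J)\le n_\eps+n-i\big\}.
$$
\begin{itemize}
\item[\rm(i)] We have $\E\|\pi_{n,J}-\pi^*_{n,J}\|_{TV}\le\eps/2$.  The
same bound holds if the filter is also conditioned on $X_0$.  For finite
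$V$ it holds for the filter computed from any prior, correct or not.
\item[\rm(ii)] There is a randomized algorithm which reads $u_k$ and the
measurements in $S_*$, performs at most
$\big(|J|\log(1/\sigma)/\eps\big)^{C}$ operations, and returns a sample
whose law $\widehat\pi_{n,J}$ given $Y$ satisfies
$$
  \E\|\pi_{n,J}-\widehat\pi_{n,J}\|_{TV}\le\eps .
$$
\end{itemize}
\end{theorem}

An operation is a step of real arithmetic, a graph lookup, an evaluation of
$\exp$, $\Psi_s$ or $h_s$, or the draw of a uniform or normal variable.

Part~(i) says that the filter forgets its initial condition exponentially
fast, even on an infinite lattice.  Part~(ii) with $J=V$ samples the whole
filter in time polynomial in the dimension.  For fixed $J$, averaging
$\eps^{-2}$ independent runs gives a particle approximation whose error
decays as a power of the cost for every $d$.  By contrast, the bound in
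Theorem~\ref{rvh} calls for $\exp\big(C\log^d(1/\eps)\big)$ particles on
$\Z^d$.  We do not recover Theorem~\ref{rvh} itself, because it covers
weakly coupled models with uninformative measurements.

We finish this section with an inequality for weighted sums.  Given a
finite nonempty set $\Gamma$ of sites and $\kappa>0$, write
$$
  w_s=e^{-\kappa\rho(s,\Gamma)}\wwords{and}|g|_w^2=\sum_sw_s|g_s|^2 .
$$
Polynomial growth gives $\sum_sw_s\le C_\kappa|\Gamma|$.  Since
$w_s\le e^{\kappa\rho(s,t)}w_t$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{schur}
  \sum_sw_s\Big(\sum_te^{-\gamma\rho(s,t)}|g_t|\Big)^2\le C_\gamma|g|_w^2
  \wwords{for}0\le\kappa\le\gamma/2,
\end{equation}
where $C_\gamma$ does not depend on $\kappa$ or $\Gamma$.

\section{Bounds on the Paths}\label{paths}

Throughout this section $X$ and $Y$ are fixed and no probability is
involved.  Choose an integer $\tau\ge1$ with $C_0\theta^\tau\le1/4$ and set
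$\gamma=(\log2)/\tau$.  In a window $(S,a)$ we write
$$
  x=X+\sigma\phi\wwords{and}b_s=r_s(X).
$$
Thus $b_s=\zeta_s$ except in the first layer, where $a$ takes the place of
$X_k$.  The bounds on the derivatives imply
\begin{equation}\label{lip}
  |r_s(X+\sigma\phi)-r_s(X+\sigma\phi')|
  \le C\max\big\{|\phi_t-\phi'_t|:t\in S,\ \rho(s,t)\le1\big\}.
\end{equation}

Observe that \eqref{sync} is local.  To bound the error at $s$ it suffices
that the hypotheses hold at the ancestors of $s$, and the norm on the right
may be restricted to those ancestors.  Indeed, at all other sites we may
put $x_t=u_t=0$ at time $j$ and continue without noise.  This changes
nothing at the ancestors of $s$.

We first extend \eqref{sync} to residuals of any size.

\begin{lemma}\label{outliers}
In every window, every configuration $x=X+\sigma\phi$ satisfies
\begin{equation}\label{anypath}
  |\phi_s|\le C\sum_{t\in S}e^{-\gamma\rho(s,t)}\big(|r_t(x)|+|b_t|\big).
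\end{equation}
Moreover, the modified nudging solution satisfies
\begin{equation}\label{track}
  |X_s-u_s|\le Ce^{-\gamma n}+C\sigma\sum_te^{-\gamma\rho(s,t)}|\zeta_t|
  \wwords{for}s=(n,v).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde u$ be bounded by $M_1$ on the first layer and continue it by
$\tilde u_t=G_t(\tilde u,Y^o)$.  By Definition~\ref{defnudge}(b) it stays
bounded by $M_1$.  Fix $s=(n,v)\in S$.  Let $e_i$ and $\alpha_i$ be the
maxima of $|x_t-\tilde u_t|$ and of $\sigma|r_t(x)|$ over the ancestors of
$s$ at time $i$.  We claim that
\begin{equation}\label{step}
  e_i\le C_0\theta^{i-j}e_j+C\max_{j\le l\le i}\alpha_l
  \wwords{for}k<j\le i\le n .
\end{equation}
Suppose the maximum is at most $\alpha_0$.  Then \eqref{apriori} gives
$|x_t|\le M+1$ and $|Y_t|\le M_*$ at the ancestors concerned.  No
measurement is discarded there, and \eqref{step} is the local form of
\eqref{sync}.  If the maximum exceeds $\alpha_0$, then \eqref{step} follows
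from the crude bound $e_i\le M+\alpha_i+M_1$.

Iterating \eqref{step} over intervals of length $\tau$, with one shorter
interval at the beginning, we obtain
$$
  |x_s-\tilde u_s|\le Ce^{-\gamma(n-k)}e_{k+1}
     +C\sigma\sum_{t\in S}e^{-\gamma\rho(s,t)}|r_t(x)| .
$$
For \eqref{anypath} take $\tilde u_t=\Psi_t(a)$ on the first layer, so that
$e_{k+1}\le\alpha_{k+1}$.  Apply the estimate to both $x$ and $X$ and use
the triangle inequality.  For \eqref{track} take $k=0$, $a=X_0$, $x=X$ and
$\tilde u=u$, so that $e_1\le M+\alpha_1$.
\end{proof}

Next we linearize.  Taylor's theorem gives
\begin{equation}\label{taylor}
  r_s(X+\sigma\phi)=b_s+(L\phi)_s+N_s(\phi),\qquad
  |N_s(\phi)|\le C\sigma\max_{\rho(s,t)\le1}|\phi_t|^2,
\end{equation}
where $(L\phi)_s=\big(\phi_s-D\Psi_s(X)\phi,\,-Dh_s(X_s)\phi_s\big)$ and
the term with $D\Psi_s$ is absent in the first layer.  For a small constant
$\alpha_*$ let
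$$
  {\cal O}=\big\{s\in S:\sigma|b_t|>\alpha_*
  \hbox{ for some }t\in S\hbox{ with }\rho(s,t)\le\tau\big\}
$$
be the set of sites near an outlier.  Let $\Pi$ be the coordinate
projection onto ${\cal O}$ and define
$$
  Q=L^TL+\Pi .
$$
A matrix has {\it range\/} $j$ if its entries vanish for $\rho(s,t)>j$.
Thus $Q$ has range $2$.

\begin{lemma}\label{coercive}
There is $\alpha_*\in(0,1/2]$ such that in every window
$c\le Q\le C_Q$ as quadratic forms.
\end{lemma}

\begin{proof}
The upper bound holds because $Q$ has bounded entries and bounded range.
For the lower bound set $g_t=|(L\phi)_t|+|(\Pi\phi)_t|$.  Given $s=(n,v)$,
let $f$ be the maximum of $|\phi_t|$ over the ancestors of $s$ at time
$n-\tau$, with $f=0$ if $n-\tau\le k$.  Let $\bar g$ be the maximum of
$g_t$ over the ancestors in $S$ at the times in $[n-\tau,n]$.  The first
component of $L$ is a recursion for $\phi$, so that
\begin{equation}\label{crude}
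  |\phi_t|\le C(f+\bar g)\quad\hbox{at all these ancestors.}
\end{equation}
We claim that
\begin{equation}\label{half}
  |\phi_s|\le\tfrac12f+C\bar g .
\end{equation}
This is trivial if $s\in{\cal O}$, and follows from \eqref{crude} if
$n-\tau\le k$.

In the remaining case let $\bar x$ be the noise-free orbit on the ancestors
of $s$ that agrees with $X$ at time $n-\tau$.  Since $s\notin{\cal O}$, we
have $|\bar x_t|\le M+1/2$ and $|\bar x_t-X_t|\le C\alpha_*$.  By
Definition~\ref{defnudge}(a), $u=\bar x$ is a nudging solution for the data
$y=h(\bar x)$.  Apply the local form of \eqref{sync} to this $u$ and to
$x=\bar x+\epsilon\phi$, divide by $\epsilon$ and let $\epsilon\to0$.  This
gives $|\phi_s|\le f/4+C_0\bar g'$, where $\bar g'$ is the largest of the
residuals in Definition~\ref{defnudge}(c) linearized at $\bar x$.  By the
bound on second derivatives and \eqref{crude},
$$
  \bar g'\le\bar g+C\alpha_*(f+\bar g).
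$$
Hence \eqref{half} holds when $\alpha_*$ is small.

Iterating \eqref{half} yields $|\phi_s|\le C\sum_te^{-\gamma\rho(s,t)}g_t$.
Now \eqref{schur} with $\kappa=0$ gives
$|\phi|^2\le C\big(|L\phi|^2+|\Pi\phi|^2\big)=C\,\phi\cdot Q\phi$.
\end{proof}

The off-diagonal entries of $Q$ are not small.  However, they can be almost
removed by a change of variables of finite range.  For an integer
$\ell\ge\tau$ put
$$
  R=4\ell+2,\qquad \Delta=M(1+4R)^{d+1}\wwords{and}
  B_s=\{t\in S:\rho(s,t)\le R\}.
$$
At most $\Delta$ sites lie within distance $2R$ of any site.

\begin{proposition}\label{white}
For all large $\ell$ and every window there is an invertible matrix $T$ of
range $2\ell$ such that the variables $z=T^{-1}\phi$ have the following
properties.  The constants do not depend on $\ell$.
\begin{itemize}
\item[\rm(a)] For all $\kappa\le\kappa_0$ and all $\Gamma$ we have
$|z|_w\le C|\phi|_w$.
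\item[\rm(b)] There are vectors $\beta_s$, and functions $U_s$ of the
values of $z$ on $B_s$, such that
$$
  \frac12\sum_{s\in S}|r_s(x)|^2=\frac12|b|^2
  +\sum_{s\in S}\Big(\frac12|z_s|^2+\beta_s\cdot z_s\Big)
  +\sum_{s\in S}U_s(z).
$$
\item[\rm(c)] If $1\le K\le\alpha_*/\sigma$ and $|z_t|,|b_t|\le K$ on
$B_s$, then $|U_s(z)|\le C\Delta^2K^4(e^{-c\ell}+\sigma)$.
\item[\rm(d)] Suppose two windows contain the same sites within distance
$3R$ of $s$, and none of these is in a first layer.  Then they have the
same $\beta_s$, the same $U_s$ and the same row $s$ of~$T$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{coercive} the matrix $Z=I-Q/C_Q$ has norm at most $1-2c$.
Since $Z$ has range $2$, conjugation by ${\rm diag}(w_s^{1/2})$ changes it
by at most $C\kappa$ in norm.  Hence for $\kappa\le\kappa_0$ its norm with
respect to $|\cdot|_w$ is at most $1-c$.  The binomial series gives
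$$
  Q^{-1/2}=C_Q^{-1/2}\sum_{j\ge0}a_jZ^j\words{with}0<a_j\le1 .
$$
Let $T$ be the sum of the terms with $j\le\ell$, and let $D=QT^2-I$.  Then
$D$ has range $R$.  In both the weighted and the unweighted operator norms,
$\|T\|\le C$ and $\|D\|\le Ce^{-c\ell}$.  For large $\ell$ it follows that
$T^{-1}=(I+D)^{-1}QT$ is bounded, which proves~(a).

Expanding the square of \eqref{taylor} proves (b) with $\beta=TL^Tb$ and
$$
  U_s=\tfrac12z_s\cdot(Dz)_s+\big(b_s+(L\phi)_s\big)\cdot N_s(\phi)
     +\tfrac12|N_s(\phi)|^2-\tfrac12|(\Pi\phi)_s|^2,\qquad \phi=Tz .
$$
Under the hypotheses of (c) we have $s\notin{\cal O}$, so the last term
vanishes.  Also $|(Dz)_s|\le Ce^{-c\ell}\Delta^{1/2}K$, and
$|\phi_t|\le C\Delta^{1/2}K$ for $\rho(s,t)\le1$.  Together with
\eqref{taylor} this proves~(c).  Finally, the objects in (d) involve only
entries of $Q$, $L$ and $b$ within distance $R$ of $s$.  These are
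determined by the sites and data within a further distance
$\max(\tau,2)\le R$.
\end{proof}

\section{Bounds on the Filter}\label{filter}

In this section we show that a sample from the posterior has few outliers,
and that influence can travel only along rare chains of sites.  We write
$\pi(F)$ for an integral against $\pi=\pi_S^a$ with $X$ and $Y$ fixed,
while $\E$ averages over $X$ and $Y$.

\begin{lemma}\label{super}
If $\kappa$ is small enough, then in every window and for every nonempty
$\Gamma\subseteq S$,
$$
  \pi\Big(\exp\big(\tfrac18|r(x)|_w^2\big)\Big)
  \le\exp\Big(C\sum_{t\in S}w_t(1+|b_t|^2)\Big).
$$
\end{lemma}

\begin{proof}
For $j\ge0$ let $\Gamma_j=\{t\in S:\rho(t,\Gamma)\le j\}$ and
$H_j=\sum_{t\in\Gamma_{j+1}}|r_t(x)|^2$.  Every residual that depends on
the variables in $\Gamma_j$ appears in $H_j$.  Therefore, given $\phi$
outside $\Gamma_j$, the conditional mean of $e^{H_j/4}$ is
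$$
  \int e^{-H_j/4}\,d\phi_{\Gamma_j}\Big/\int e^{-H_j/2}\,d\phi_{\Gamma_j}.
$$
In the numerator keep only the terms $|x_t-\Psi_t(x)|^2/\sigma^2$ with
$t\in\Gamma_j$, and integrate the latest variables first.  This bounds it
by $C^{|\Gamma_j|}$.  In the denominator keep only the region where
$|\phi_t|\le1$ on $\Gamma_j$, and use \eqref{lip} with $\phi'=0$.  We
obtain $\pi(e^{F_j})\le1$, where
$$
  F_j=\tfrac14H_j-C\sum_{t\in\Gamma_{j+1}}(1+|b_t|^2)
      -C\sum_{t\in\Gamma_{j+2}\setminus\Gamma_j}|\phi_t|^2 .
$$
Let $p_j=(1-e^{-\kappa})e^{-\kappa j}$.  These weights sum to one, so
convexity gives $\pi\big(\exp\sum_jp_jF_j\big)\le1$.  For a fixed site $t$,
the total weight of those $j$ with $t\in\Gamma_{j+1}$ lies between $w_t$
and $e^\kappa w_t$.  The total weight of those with
$t\in\Gamma_{j+2}\setminus\Gamma_j$ is at most $2\kappa e^{2\kappa}w_t$.
Consequently
$$
  \sum_jp_jF_j\ge\tfrac14|r(x)|_w^2-C\kappa|\phi|_w^2
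     -C\sum_{t\in S}w_t(1+|b_t|^2).
$$
By \eqref{anypath} and \eqref{schur},
\begin{equation}\label{phiw}
  |\phi|_w^2\le C\big(|r(x)|_w^2+|b|_w^2\big).
\end{equation}
None of these constants depends on $\kappa\le\gamma/2$, so the lemma
follows for small $\kappa$.
\end{proof}

Fix such a $\kappa\le\kappa_0$.  Define
$$
  \Lambda_s=|z_s|^2+|\phi_s|^2+|r_s(x)|^2+|b_s|^2\wwords{and}
  {\cal W}(\Gamma)=\sum_tw_t(1+|\zeta_t|^2),
$$
where the last sum is over all sites.  Note that ${\cal W}(\Gamma)$
increases with $\Gamma$ and does not depend on any window.  Since
$\E\exp(w|\zeta_t|^2/4)=(1-w/2)^{-m}$ for $0\le w\le1$, we have
\begin{equation}\label{gauss}
  \E\exp\big({\cal W}(\Gamma)/4\big)\le e^{C|\Gamma|}.
\end{equation}
Let $C_1$ be a large constant.  In a window $(S,a)$ with starting time $k$
we call $\Gamma\subseteq S$ {\it admissible\/} in either of two cases:
\begin{itemize}
\item $a=u_k$ and $k\ge C_1\log(1/\sigma)$;
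\item $a$ is arbitrary and all times in $\Gamma$ are at least
$k+C_1\log(1/\sigma)$.
\end{itemize}

\begin{lemma}\label{moments}
There are $C_1$ and $\lambda>0$, independent of $\ell$, such that every
admissible $\Gamma$ satisfies
$$
  \pi\Big(\exp\lambda\sum_{s\in\Gamma}\Lambda_s\Big)
  \le\exp\big({\cal W}(\Gamma)/8\big).
$$
\end{lemma}

\begin{proof}
We first check that $|b|_w^2\le C{\cal W}(\Gamma)$.  Only the first layer
needs attention, and there
$|b_t|\le|\zeta_t|+|\Psi_t(X)-\Psi_t(a)|/\sigma$.  In the first case
$e^{-\gamma k}\le\sigma$, so \eqref{track} gives
$|b_t|\le C+C\sum_{t'}e^{-\gamma\rho(t,t')}|\zeta_{t'}|$ and \eqref{schur}
applies.  In the second case $|b_t|\le|\zeta_t|+2M/\sigma$, while the sum
of $w_t$ over the first layer is at most $C\sigma^2|\Gamma|$ when $C_1$ is
large.  Since $|\Gamma|\le{\cal W}(\Gamma)$, the bound holds again.

By Proposition~\ref{white}(a) and \eqref{phiw} we have
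$\sum_\Gamma\Lambda_s\le C(|r(x)|_w^2+|b|_w^2)$.  Lemma~\ref{super} then
gives $\pi(\exp c\sum_\Gamma\Lambda_s)\le\exp(C{\cal W}(\Gamma))$.
Jensen's inequality lets us reduce $c$ and $C$ by the same factor.
\end{proof}

We now compare two windows $(S,a)$ and $(S',a')$, which may coincide.  Call
a set $I\subseteq S\cap S'$ {\it shared\/} if the following hold.  The
windows contain the same sites within distance $2R$ of $I$, and these sites
form an admissible set for both.  In addition, $\beta_s$ and $U_s$ are the
same in both windows whenever $\rho(s,I)\le R$.

Draw $z$ and $z'$ independently from the two posteriors, each in its own
variables.  For $s\in S$ with $\rho(s,I)\le R$ let $W_s=U_s(z)+U_s(z')$.
Let $W_s^*$ be the largest value $W_s$ takes when $z_t$ and $z'_t$ are
exchanged on a subset of $B_s$.  Given $z$ and $z'$, independently declare
each such $s$ {\it closed\/} with probability $\exp(W_s-W_s^*)$ and
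{\it open\/} otherwise.  Join two sites if they lie in the same ball $B_s$
with $s$ open.  The resulting components of $S$, including single sites,
are the {\it clusters}.

\begin{lemma}\label{swap}
Let ${\cal C}\subseteq I$ be a union of clusters, chosen as a function of
the set of open sites.  Exchanging $z$ and $z'$ on ${\cal C}$ preserves the
joint law of $z$, $z'$ and the set of open sites.
\end{lemma}

\begin{proof}
Fix the set of open sites.  In the joint density a closed site contributes
$e^{-W_s^*}$, which is unchanged by any exchange.  An open site contributes
$e^{-W_s}-e^{-W_s^*}$, which is unchanged because $B_s$ is either contained
in ${\cal C}$ or disjoint from it.  The single-site factors on $I$ are
symmetric in $z$ and $z'$.  The remaining factors do not involve $I$.
\end{proof}

From now on a set of sites is called {\it connected\/} if any two members
can be joined within the set by steps of length at most $2R$.  Walking
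around a spanning tree shows that at most $\Delta^{2j}$ connected sets of
size $j$ contain a given site.

\begin{proposition}\label{perc}
One can choose $\ell$ and $\sigma_0$ so that the following holds for
$\sigma\le\sigma_0$.  There are random variables $\Theta_j(s)$, depending
only on the noise $\zeta$, with $\E\,\Theta_j(s)\le2e^{-j}$.  Given $X$ and
$Y$, for any two windows and any shared set, the probability that $s$
belongs to a connected set of $j$ open sites is at most $\Theta_j(s)$.
\end{proposition}

\begin{proof}
Set $\delta=(e\Delta^2)^{-2}$ and $K=C_2\Delta$, where $C_2\ge1$ will be
chosen independently of $\ell$.  Call $s$ {\it bad\/} if
$\Lambda_t+\Lambda'_t>K^2$ for some $t\in B_s$.  If $s$ is not bad and
$\sigma K\le\alpha_*$, then Proposition~\ref{white}(c) applies after every
exchange.  Hence $s$ is open with conditional probability at most
$$
  W_s^*-W_s\le C\Delta^2K^4(e^{-c\ell}+\sigma).
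$$
As $\Delta$ is polynomial in $\ell$, we can make this at most $\delta$ by
first taking $\ell$ large and then $\sigma_0$ small.

Let $\Gamma$ consist of $j$ sites, and let $\Gamma^+$ be the set of all
sites within distance $R$ of it.  If at least half of $\Gamma$ is bad, then
the sum of $\Lambda_t+\Lambda'_t$ over $\Gamma^+\cap S$ is at least
$K^2j/(2\Delta)$.  By Lemma~\ref{moments} and independence, all of $\Gamma$
is therefore open with probability at most
\begin{equation}\label{peierls}
  \delta^{j/2}+\exp\Big(-\frac{\lambda K^2j}{2\Delta}
      +\frac14{\cal W}(\Gamma^+)\Big).
\end{equation}
Since $|\Gamma^+|\le\Delta j$, inequality \eqref{gauss} bounds the mean of
the second term by $\exp(-\lambda C_2^2\Delta j/2+C\Delta j)$.  Choose
$C_2$ so that this is at most $e^{-3\Delta j}\le(e\Delta^2)^{-j}$.  Now let
$\Theta_j(s)$ be the sum of \eqref{peierls} over all connected $\Gamma$ of
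size $j$ that contain $s$.
\end{proof}

The numbers $\ell$, $R$ and $\Delta$ are henceforth fixed and treated as
constants.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Write $A=\{n\}\times J$.  Let $(S,a)$ be any window with starting time $0$
that contains $S_*$ and no site later than $n$.  We compare it with
$(S_*,u_k)$.  Take $C_*$ so large that $n_\eps\ge20R$ and
$n_\eps\ge2C_1\log(1/\sigma)$.  Both windows contain every site up to time
$n$ within distance $n_\eps$ of $A$, and their first layers are at distance
at least $n_\eps$ from $A$.  By Proposition~\ref{white}(d) the set
$$
  I=\{s\in S_*:\rho(s,A)\le n_\eps/4\}
$$
is shared.

Let ${\cal C}$ be the union of the clusters that contain a site within
distance $R$ of $A$.  Exchange $z$ and $z'$ on ${\cal C}$ if
${\cal C}\subseteq I$, and otherwise do nothing.  By Lemma~\ref{swap} the
new first sample still corresponds to $\pi_S^a$.  If ${\cal C}\subseteq I$,
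it agrees with the old second sample within distance $R$ of $A$.  The rows
of $T$ on $A$ have range $2\ell$ and are the same in both windows, so the
corresponding configurations $x$ agree on $A$.  Thus the distance between
the two marginals on $A$ is at most the probability that
${\cal C}\not\subseteq I$.

On that event a connected set of open sites runs from within distance $2R$
of $A$ to a distance greater than $n_\eps/4-R$.  It has at least
$j=\lfloor n_\eps/(20R)\rfloor$ members.  Proposition~\ref{perc} now gives
\begin{equation}\label{local}
  \big\|\pi_S^a|_A-\pi^*_{n,J}\big\|_{TV}\le\Theta
  =\sum_{\rho(s,A)\le2R}\Theta_j(s),\qquad
  \E\,\Theta\le2\Delta|J|e^{-j}\le\eps/2,
\end{equation}
once $C_*$ is large enough.

The variable $\Theta$ depends neither on $a$ nor on $S$.  By Bayes' formula
the posterior on $S$ obtained from any prior is a mixture of the measures
$\pi_S^a$, so \eqref{local} holds for it too.  If $V$ is finite, take
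$S=\{1,\ldots,n\}\times V$.  If $V$ is infinite, let $S$ increase to this
set.  Martingale convergence, applied to a countable algebra generating the
Borel sets, carries \eqref{local} to the limit.  This holds with or without
conditioning on $X_0$.
\end{proof}

\section{Simulation of the Filter}\label{simulate}

It remains to sample from $\pi_{S_*}^{u_k}$.  Direct integration would be
exponential in $|S_*|$, and hence not polynomial in $|J|/\eps$.  We use
instead the fact that the clusters have only logarithmic size.

Let $j\ge1$ be an integer and $q=j\Delta^2$.  One {\it move\/} in a window
$(S,a)$ is the following Metropolis step.  Start a walk at a uniformly
chosen site of $S$, with a length chosen uniformly from $\{0,\ldots,2q\}$.
At each step the walk jumps to a uniformly chosen site of $S$ within
distance $2R$.  Let $\Gamma$ be the set of visited sites.  Form $\tilde x$
by adding independent $N(0,\sigma^2I)$ vectors to $x$ on $\Gamma$, and
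accept it with probability
$$
  \frac12\min\Big\{1,\exp\Big(\frac12\sum_{s\in S}
     \big(|r_s(x)|^2-|r_s(\tilde x)|^2\big)\Big)\Big\}.
$$
A move uses only $a$ and the measurements.  The true signal and the matrix
$T$ appear only in the analysis.

The kernel $P$ of a move is reversible for $\pi$ and has spectrum in
$[0,1]$.  Let ${\cal D}(F)=\pi\big(F(F-PF)\big)$ be its Dirichlet form, and
let ${\cal D}_\Gamma$ be that of the move with $\Gamma$ fixed.  Suppose
$|S|\le N$.  Each connected $\Gamma\subseteq S$ with $1\le|\Gamma|\le q$ is
selected with probability at least $1/\big(N(2q+1)\Delta^{2q}\big)$.  Hence
there are at most $Ne^{Cj}$ such sets, and summing over them gives
\begin{equation}\label{blocks}
  \sum_\Gamma{\cal D}_\Gamma(F)\le Ne^{Cj}{\cal D}(F).
\end{equation}

\begin{lemma}\label{poincare}
Let $(S,u_k)$ be a window with $k\ge C_1\log(1/\sigma)$ and $|S|\le N$.
There is a random variable $\Xi$ with $\E\,\Xi\le3N^3e^{-j}$ such that
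$$
  \Var_\pi F\le N^3e^{Cj}{\cal D}(F)+\Xi
$$
for every Borel function $F$ with values in $[0,1]$.
\end{lemma}

\begin{proof}
Take two copies of the window and the shared set $I=S$.  Order the clusters
by a fixed rule and exchange them one at a time.  This turns the first
sample into the second in at most $N$ steps.  By Lemma~\ref{swap} every
intermediate configuration has law $\pi$.

A step changes $x$ to some $\tilde x$ that differs from it only on the set
$\Gamma$ of sites of $S$ within distance $R$ of one cluster.  This set is
connected.  It has at most $q$ members unless there is a connected set of
$j$ open sites.  For a fixed $\Gamma$ let $F_\Gamma$ and $\Var_\Gamma F$ be
the conditional mean and variance of $F$ given the variables outside
$\Gamma$.  If $x$ and $\tilde x$ agree outside $\Gamma$, then
$$
  \big(F(x)-F(\tilde x)\big)^2
  \le2(F-F_\Gamma)^2(x)+2(F-F_\Gamma)^2(\tilde x).
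$$
The variance of $F$ is half the mean square difference of its values at two
independent samples.  Summing over the possible $\Gamma$ and applying the
Cauchy--Schwarz inequality along the steps, we obtain
\begin{equation}\label{canon}
  \Var_\pi F\le2N^2\sum_\Gamma\pi(\Var_\Gamma F)
     +\frac{N^2}2\sum_{s\in S}\Theta_j(s).
\end{equation}
The first sum is over the same sets as in \eqref{blocks}.

Fix such a $\Gamma$.  Call $x$ {\it typical\/} if the sum of $\Lambda_t$
over the sites of $S$ within distance one of $\Gamma$ is at most $C_3j$.
By Lemma~\ref{moments} and \eqref{gauss}, the mean of
$\pi(\hbox{not typical})$ is at most $e^{-\lambda C_3j+Cj}$.  We may
therefore choose $C_3$ so that
\begin{equation}\label{atypical}
  \E\sum_\Gamma\pi(\hbox{not typical})\le Ne^{-j}.
\end{equation}
Let $p$ be the conditional density of $\phi_\Gamma$ given the other
variables.  If $x$ is typical, then \eqref{lip} shows that the squared
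residuals within distance one of $\Gamma$ still sum to at most $Cj$ when
each $\phi_t$ with $t\in\Gamma$ moves by at most one.  The normalizing
integral of $p$ is thus at least $e^{-Cj}$, and so $p\le e^{Cj}$.  If
$\tilde x$ is also typical, then
$|\phi_\Gamma-\tilde\phi_\Gamma|^2\le4C_3j$.  The standard normal density
$g$ of the proposal is then at least $e^{-Cj}$.  Consequently, for typical
pairs,
$$
  p(\phi_\Gamma)p(\tilde\phi_\Gamma)\le e^{Cj}
  g(\tilde\phi_\Gamma-\phi_\Gamma)
  \min\big\{p(\phi_\Gamma),p(\tilde\phi_\Gamma)\big\}.
$$
Multiplying by $\frac12(F(x)-F(\tilde x))^2$ and integrating yields
$$
  \pi(\Var_\Gamma F)\le e^{Cj}{\cal D}_\Gamma(F)+\pi(\hbox{not typical}).
$$
The lemma follows from \eqref{blocks}, \eqref{canon} and \eqref{atypical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
List the sites of $S_*$ as $s_1,\ldots,s_N$ in order of nondecreasing time.
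Each $S_i=\{s_1,\ldots,s_i\}$ forms a window with initial state $u_k$.  Let
$\pi_i$ be its posterior and $P_i$ the kernel of its move.  The algorithm
starts from the empty configuration.  For $i=1,\ldots,N$ it performs two
steps.
\begin{enumerate}
\item Append $x_{s_i}=\Psi_{s_i}(x)+\sigma\xi'$, where $\xi'$ is a fresh
standard normal vector.
\item Make $\nu$ moves in $S_i$.
\end{enumerate}
It returns the values on $\{n\}\times J$.  The integers $j$ and $\nu$ are
chosen below.

Let $\pi_i^-$ be the law obtained by applying the first step to
$\pi_{i-1}$.  Markov kernels do not increase total variation, so
\begin{equation}\label{telescope}
  \|\widehat\pi_{n,J}-\pi^*_{n,J}\|_{TV}
  \le\sum_{i=1}^N\|\pi_i^-P_i^\nu-\pi_i\|_{TV}.
\end{equation}
Fix $i$, write $s=s_i$ and let $\omega=|Y_s-h_s(x_s)|/\sigma$.  Then
$$
  \frac{d\pi_i^-}{d\pi_i}=\pi_i^-\big(e^{-\omega^2/2}\big)\,e^{\omega^2/2}
  \le e^{\omega^2/2}.
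$$
Under $\pi_i^-$ we have $\omega\le C(|b_s|+|\xi'|+\max_t|\phi_t|)$, where
the maximum is over the parents of $s$ in $S_{i-1}$.  Lemma~\ref{moments}
for the windows $S_{i-1}$ and $S_i$, together with \eqref{gauss} and
H\"older's inequality, gives $\E\,\pi_i^-(e^{c\omega^2})\le C$.  Therefore
$$
  \E\,\pi_i^-\big\{e^{\omega^2/2}>H\big\}\le CH^{-c}\wwords{for}H\ge1 .
$$

Now let $0\le F\le1$.  Since $(1-t)t^{2\nu}\le1/\nu$ on $[0,1]$, the
spectral theorem gives ${\cal D}(P_i^\nu F)\le1/\nu$.  Applying
Lemma~\ref{poincare} to $P_i^\nu F$ we find
\begin{align*}
  \big|\pi_i^-(P_i^\nu F)-\pi_i(F)\big|
  &\le\pi_i^-\big\{e^{\omega^2/2}>H\big\}
     +H\big(\Var_{\pi_i}P_i^\nu F\big)^{1/2}\\
  &\le\pi_i^-\big\{e^{\omega^2/2}>H\big\}
     +H\big(N^3e^{Cj}/\nu+\Xi\big)^{1/2}.
\end{align*}
The right side does not depend on $F$.  Hence
$$
  \E\|\pi_i^-P_i^\nu-\pi_i\|_{TV}
  \le CH^{-c}+H\big(N^3e^{Cj}/\nu+3N^3e^{-j}\big)^{1/2}.
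$$
Choose first $H$ to be a large power of $N/\eps$, then $j$ a large multiple
of $\log(N/\eps)$, and finally $\nu$ a large power of $N/\eps$.  The right
side is then at most $\eps/(2N)$.  The error bound now follows from
\eqref{telescope} and part~(i).

The algorithm makes $N\nu$ moves, each of cost polynomial in $N$ and $j$.
Since $N\le C|J|n_\eps^{d+1}$, the total cost is at most
$\big(|J|\log(1/\sigma)/\eps\big)^C$.
\end{proof}

We close with the limitations of Theorem~\ref{main}.  The proof gives a
very small $\sigma_0$ and a very large exponent, and we make no claim about
the practical speed of the algorithm.  Nothing is proved for large noise,
so the conjecture of~\cite{RvH2015b} for binary models is not decided here.
The model noise must also act at every site, which is used in
Lemma~\ref{super}.  It would be interesting to remove that assumption and
to allow nonlocal interactions, since the Navier--Stokes equations on a
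large domain call for both.

\appendix
\section{Synchronizing Nudging Methods}\label{examples}

In this appendix we verify Definition~\ref{defnudge} for two classes of
models and show that it cannot be omitted from Theorem~\ref{main}.

\begin{proposition}\label{full}
Let $p\ge1$.  Suppose $h_s(x)=x$ at the times divisible by $p$ and $h_s=0$
otherwise.  Then every $\Psi$ allowed in Section~\ref{prelim} has a
synchronizing nudging method.
\end{proposition}

\begin{proof}
Let $G_s(u,y)=\Psi_s(y)$ if the parents of $s$ are measured, and
$G_s(u,y)=\Psi_s(u)$ otherwise.  Properties (a) and (b) are immediate.  In
(c) the error is at most $C\alpha$ one step after a measurement.  In any
other step an error $e$ grows to at most $Ce+\alpha$.  There are fewer than
$p$ such steps in a row, so \eqref{sync} holds with $\theta=1/2$ and $C_0$
depending on $p$.
\end{proof}

Next let $V=\Z$, or $V=\Z/N\Z$ with $N$ divisible by $3$, and join vertices
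that differ by one or two.  Let $\chi$ be a bounded function with
$|\chi'|\le1$ and bounded continuous second derivative, equal to the
identity on an interval as large as desired.  For a force $f\in\R$ and a
time step $\delta\in(0,1)$, the Euler scheme for the Lorenz~96 model
clipped by $\chi$ is
\begin{equation}\label{lorenz}
  \Psi_{(n,v)}(x)=(1-\delta)\chi_v
   +\delta\big(\chi_{v-1}(\chi_{v+1}-\chi_{v-2})+f\big),
  \qquad\chi_v=\chi(x_{(n-1,v)}).
\end{equation}
The clipping supplies \eqref{apriori}.  The following pattern of
measurements is that of Law, Sanz-Alonso, Shukla and Stuart~\cite{Law2016}.

\begin{proposition}
Let $h_{(n,v)}=0$ when $3$ divides $v$ and $h_{(n,v)}(x)=x$ otherwise.
Then \eqref{lorenz} has a synchronizing nudging method with constants
independent of $N$.
\end{proposition}

\begin{proof}
Let $G(u,y)=\Psi(\hat u)$, where $\hat u$ equals $y$ at the measured
vertices and $u$ at the others.  Again (a) and (b) are immediate.  Let
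$e_n$ be the largest error at the unmeasured vertices at time $n$.  If $3$
divides $v$, then $v-2$, $v-1$ and $v+1$ are all measured.  Therefore
$e_{n+1}\le(1-\delta)e_n+C\alpha$.  At the measured vertices the error at
time $n+1$ is at most $C(e_n+\alpha)$.  This proves \eqref{sync} with
$\theta=1-\delta$.
\end{proof}

Finally, take $V=\Z^2$ and a smooth odd nondecreasing $\chi$ with
$\chi(x)=1$ for $x\ge1/2$.  Let
$\Psi_{(n,v)}=\chi(\chi_v+\chi_{v+(1,0)}+\chi_{v+(0,1)})$.  The indicators
of the events $X_s\ge1/2$ dominate the north-east-center majority rule with
independent errors of probability ${\bf P}\{\sigma\xi_s<-1/2\}$.
Toom~\cite{Toom1980} proved that this rule, started from all ones, equals
one at each site with a probability that tends to one with vanishing error
rate, uniformly in time.  Now let $X_0$ be identically $1$ or identically
$-1$ with equal probability.  If $h_s=0$ and $\sigma$ is small, the filter
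that knows $X_0$ never approaches the one that does not, so
Theorem~\ref{main}(i) fails.  With the measurements of
Proposition~\ref{full} the theorem applies to the same non-ergodic signal.

\end{document}
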